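\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,microtype}
\usepackage[margin=31mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\chtt}{\chi''_{\ell}}
\newcommand{\eps}{\varepsilon}

\title{A short proof for the regular counterexamples to the List Total Colouring Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Extending a counterexample of Noel to the List Total Colouring Conjecture, Cames van Batenburg, Goedgebeur, Mazzuoccolo and Negrini proved that substituting $K_{t-1,t}$ for every vertex of a $t$-regular graph, where $t\ge3$, gives a graph with total chromatic number $t+1$ and list total chromatic number $t+2$. We give a simpler proof. The total colouring is read off from an edge colouring of a bipartite graph. The lower bound uses two leaves of a spanning tree in place of a subdivision of $K_4$. The upper bound needs one coefficient of a product of determinants, which we find by comparing two sums of squares.
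\end{abstract}

\section{Introduction}

Graphs are finite, nonempty and simple, except where we speak of multigraphs. Two elements (vertices or edges) of a graph \emph{conflict} if they are adjacent or incident, and a \emph{total colouring} is a colouring of all elements in which conflicting elements differ. We write $\chi''(G)$ for the \emph{total chromatic number} of $G$, the fewest colours with which this can be done. The \emph{list total chromatic number} $\chtt(G)$ is the smallest $k$ for which a total colouring can be chosen from any lists of size $k$ given to the elements.

The following conjecture is due to Borodin, Kostochka and Woodall~\cite{BKW97}, to Juvan, Mohar and \v{S}krekovski~\cite{JMS98}, and to Hilton and Johnson~\cite{HJ99}.

\begin{conjecture}[List Total Colouring Conjecture]\label{conj:ltcc}
The parameters $\chi''$ and $\chtt$ agree on all loopless multigraphs.
\end{conjecture}

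Noel~\cite{Noel} refuted Conjecture~\ref{conj:ltcc} with a cubic graph of order $20$. Cames van Batenburg, Goedgebeur, Mazzuoccolo and Negrini~\cite{CGMN} then placed this graph in the following family.

Given a $t$-regular graph $G$, take disjoint copies $X_v$ of $K_{t-1,t}$, one for each $v\in V(G)$, and call them \emph{blocks}. The two parts of a block consist of $t-1$ \emph{private vertices} and $t$ \emph{terminals}. The graph $R_t(G)$ is formed by adding, for every $uv\in E(G)$, a \emph{connector} edge from a terminal of $X_u$ to a terminal of $X_v$, in such a way that each terminal lies on exactly one connector. Thus $R_t(G)$ is again $t$-regular, and $R_3(K_4)$ is Noel's graph.

Our purpose is to give a simpler proof of the main result of~\cite{CGMN}.

\begin{theorem}[\cite{CGMN}]\label{thm:main}
If $t\ge3$ and $G$ is a $t$-regular graph, then
$$\chi''(R_t(G))=t+1\qquad\text{and}\qquad\chtt(R_t(G))=t+2.$$
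\end{theorem}

As in~\cite{CGMN}, there are three things to prove. In Section~\ref{sec:total} we obtain the total colouring from a single application of K\H{o}nig's edge colouring theorem, where~\cite{CGMN} combines Brooks' theorem with a cyclic colouring of each block. In Section~\ref{sec:lower} we prove the lower bound by giving the same list to everything away from two blocks. This removes the need for Dirac's theorem on subdivisions of $K_4$. In Section~\ref{sec:upper} we prove the upper bound. The argument in~\cite{CGMN} counts orientations of an augmented total graph, and quotes the Alon--Tarsi theorem~\cite{AT}, a cancellation lemma of H\"aggkvist and Janssen~\cite{HJ}, and a uniqueness lemma of Janssen~\cite{JJ}. We also use the polynomial method, but a direct expansion of determinants makes the augmented graph and the cancellation lemma unnecessary, and two quadratic identities replace the induction behind Janssen's lemma. Section~\ref{sec:final} has some remarks on multigraphs.

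The only results we use without proof are K\H{o}nig's theorem and the Combinatorial Nullstellensatz. The steps that we retain from earlier work are credited, and proved, where they occur.

\section{Totally colouring $R_t(G)$ with $t+1$ colours}\label{sec:total}

In Sections~\ref{sec:total}--\ref{sec:upper}, we fix $t\ge3$ and a $t$-regular graph $G$. K\H{o}nig's theorem~\cite{Konig} states that a bipartite graph of maximum degree $t$ has a proper edge colouring with $t$ colours. Like~\cite{CGMN,Noel}, we reserve one further colour for the private vertices and connectors.

\begin{proposition}\label{prop:total}
We have $\chi''(R_t(G))=t+1$.
\end{proposition}

\begin{proof}
Subdivide every connector once. The resulting graph is bipartite, with the terminals as one part, and has maximum degree $t$. Colour its edges properly with $1,\dots,t$, and move the colour of each half of a connector onto its terminal. A terminal now differs from its incident block edges, and also from the adjacent terminal, because the two halves of a connector meet. No two of the private vertices and connectors conflict, so all of them can take colour $t+1$. Fewer colours cannot suffice, since a vertex and its $t$ edges conflict pairwise.
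\end{proof}

\section{The lower bound $\chtt(R_t(G))\ge t+2$}\label{sec:lower}

We begin with an observation from~\cite[Lemma~4 and Corollary~5]{CGMN}, whose case $t=3$ is in~\cite{Noel}.

\begin{lemma}\label{lem:block}
Suppose that a total colouring of $R_t(G)$ colours a block $X$ from a set $L$ of size $t+1$. Then the private vertices of $X$ share a colour $p$, and no connector meeting $X$ has a colour in $L\setminus\{p\}$.
\end{lemma}

\begin{proof}
Let $x$ be the colour of a terminal $b$ of $X$. Each private vertex is adjacent to $b$ and, together with its edges, uses all of $L$, so it lies on an edge of colour $x$. These $t-1$ edges form a matching that avoids $b$, and hence covers the other terminals. Thus $x$ appears on no other terminal of $X$ and on no connector meeting $X$. The terminals therefore use $t$ distinct colours, none of which is available to these connectors, and only one colour $p\in L$ is left for the private vertices.
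\end{proof}

We call $p$ the \emph{private colour} of $X$.

\begin{proposition}\label{prop:lower}
We have $\chtt(R_t(G))\ge t+2$.
\end{proposition}

\begin{proof}
By passing to a component, we may assume that $G$ is connected. Let $u$ and $v$ be two leaves of a spanning tree of $G$, so that $H=G-u-v$ is connected. The vertices $u$ and $v$ send the same number $k\ge t-1$ of edges to $H$. As $t\ge3$,
\begin{equation}\label{eq:k}
2k\ge t+1.
\end{equation}
Every list will be obtained from $U=\{1,\dots,t+3\}$ by omitting two colours. Put
$$L=U\setminus\{1,2\},\qquad L_u=U\setminus\{3,4\},\qquad L_v=U\setminus\{5,6\},$$
and note that any two of these sets have union $U$. For each $w\in\{u,v\}$, assign lists as follows.
\begin{itemize}
\item Give the list $L_w$ to all elements of $X_w$.
\item Using~\eqref{eq:k}, cover $L_w$ by two-element subsets $Z_1,\dots,Z_k$ with $Z_1=\{1,2\}$. Give the lists $U\setminus Z_1,\dots,U\setminus Z_k$ to the $k$ connectors from $X_w$ to the blocks of $H$. Thus the first has list $L$, and no colour of $L_w$ lies in all $k$ lists.
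\end{itemize}
All other elements of $R_t(G)$ get the list $L$.

Suppose that these lists admit a total colouring. By Lemma~\ref{lem:block}, a connector between two blocks of $H$ has the private colour of both. Since $H$ is connected, all its blocks have the same private colour $p$. Choose $w\in\{u,v\}$ with $p\in L_w$, and consider the $k$ connectors from $X_w$ to the blocks of $H$. The first has list $L$, so its colour is $p$. As $p\in L_w$, the lemma shows that $p$ is also the private colour of $X_w$. Now each of the $k$ connectors must avoid $L\setminus\{p\}$ at one end and $L_w\setminus\{p\}$ at the other. Since $L\cup L_w=U$, they all have colour $p$. But $p$ is missing from one of their lists, a contradiction.
\end{proof}

\section{The upper bound $\chtt(R_t(G))\le t+2$}\label{sec:upper}

\begin{proposition}\label{prop:upper}
We have $\chtt(R_t(G))\le t+2$.
\end{proposition}

We pass to a single block exactly as in~\cite{CGMN}. Given lists of size $t+2$, choose any colours from their lists for the connectors, no two of which conflict, and then colour the blocks one at a time. Outside its own block, a private vertex conflicts with nothing, an edge with one connector, and a terminal with one connector and one terminal. Hence the following lemma, which is~\cite[Lemma~8]{CGMN}, lets us colour each block in its turn.

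\begin{lemma}\label{lem:local}
A block can be totally coloured from any lists that have size at least $t+2$ on its private vertices, $t+1$ on its edges and $t$ on its terminals.
\end{lemma}

The proof has two ingredients. The first is the Combinatorial Nullstellensatz, in its homogeneous case.

\begin{theorem}[Alon~\cite{Alon}]\label{thm:cn}
Let $P\in\mathbb{R}[x_1,\dots,x_n]$ be a homogeneous polynomial in which $x_1^{d_1}\cdots x_n^{d_n}$ has a nonzero coefficient. If $S_1,\dots,S_n\subseteq\mathbb{R}$ satisfy $|S_m|>d_m$ for every $m$, then $P$ is nonzero at some point of $S_1\times\dots\times S_n$.
\end{theorem}

The second concerns $(t-1)\times t$ matrices. From now on, $i$ ranges over $1,\dots,t-1$ and $j$ over $1,\dots,t$. Let $\eps_{ij}=1$ if $j\le i$, and $\eps_{ij}=0$ otherwise. The next statement is a reformulation of a case of Janssen's lemma~\cite[Lemma~2.4]{JJ}, for which we give a different proof.

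\begin{lemma}\label{lem:unique}
There is exactly one pair $(r,c)$ of $(t-1)\times t$ matrices such that every row of $r$ is a permutation of $0,\dots,t-1$, every column of $c$ is a permutation of $1,\dots,t-1$, and $r_{ij}+c_{ij}=t-1+\eps_{ij}$ for all $i,j$.
\end{lemma}

\begin{proof}
One such pair is given by
\begin{equation}\label{eq:rc}
r_{ij}=j-i-1+t\,\eps_{ij},\qquad c_{ij}=t+i-j-(t-1)\,\eps_{ij},
\end{equation}
since the rows of $r$ are cyclic shifts of $0,\dots,t-1$ and the columns of $c$ are cyclic shifts of $1,\dots,t-1$.

Any such pair can be written as $(r+\delta,c-\delta)$. Adding $\delta$ only rearranges each row of $r$, and subtracting it only rearranges each column of $c$. So all row and column sums of $\delta$ vanish, and summing over all $i,j$ gives $\sum\delta_{ij}=\sum i\,\delta_{ij}=\sum j\,\delta_{ij}=0$. Rearranging also preserves sums of squares. With $s=\sum\eps_{ij}\delta_{ij}$, we therefore obtain from~\eqref{eq:rc} that
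\begin{align*}
0&=\sum(r_{ij}+\delta_{ij})^2-\sum r_{ij}^2=\sum\delta_{ij}^2+2ts,\\
0&=\sum(c_{ij}-\delta_{ij})^2-\sum c_{ij}^2=\sum\delta_{ij}^2+2(t-1)s.
\end{align*}
Subtracting gives $s=0$, and then $\delta=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Regard the colours as real numbers. Take variables $a_i$ for the private vertices, $b_j$ for the terminals, and $e_{ij}$ for the edges between them. Define
\begin{itemize}
\item $D_i$ as the determinant with rows $(1,z,\dots,z^{t-1},z^{t+1})$ for $z=a_i,e_{i1},\dots,e_{it}$;
\item $C_j$ as the determinant with rows $(1,z,\dots,z^{t-1})$ for $z=b_j,e_{1j},\dots,e_{t-1,j}$.
\end{itemize}
Note that $D_i$ skips the exponent $t$. Each determinant vanishes when two of its variables are equal. Hence any point at which the homogeneous polynomial
$$P=\prod_i D_i\,\prod_j C_j\,\prod_{i,j}(b_j-a_i)$$
is nonzero is a total colouring of the block. In the monomial
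$$M=\prod_i a_i^{t+1}\,\prod_j b_j^{t-1}\,\prod_{i,j}e_{ij}^{\,t-1+\eps_{ij}},$$
every exponent is smaller than the size of the corresponding list. By Theorem~\ref{thm:cn}, it is enough to show that $M$ has a nonzero coefficient in $P$.

A term of $D_i$ or $C_j$ assigns the exponents of that determinant bijectively to its variables, and has coefficient $\pm1$. Suppose that we choose a term from each factor of $P$ and obtain $\pm M$. In $D_i$, the exponent $t+1$ is too large for any $e_{ij}$, so it goes to $a_i$. This exhausts $a_i$, so each factor $b_j-a_i$ contributes $b_j$. This in turn exhausts $b_j$, which therefore takes the exponent $0$ in $C_j$.

It remains to choose the exponents $r_{ij}$ and $c_{ij}$ of $e_{ij}$ in $D_i$ and $C_j$, respectively. The choices that give $\pm M$ are precisely the pairs in Lemma~\ref{lem:unique}, and there is exactly one. So $M$ has coefficient $\pm1$.
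\end{proof}

This proves Proposition~\ref{prop:upper}, and with it Theorem~\ref{thm:main}. Up to the order of rows and columns, the exponents of $M$ are the out-degrees used in~\cite[Proposition~12]{CGMN}, and the forcing at $a_i$ and $b_j$ parallels the argument there. The skipped exponent does the work of the auxiliary vertices that~\cite{CGMN} introduces after H\"aggkvist and Janssen~\cite{HJ}.

\section{Final remarks}\label{sec:final}

It is noted in~\cite{CGMN} that Theorem~\ref{thm:main} remains true for loopless $t$-regular multigraphs that contain a subdivision of $K_4$. Our proof gives more, because the simplicity of $G$ was used only for~\eqref{eq:k}, which holds whenever the leaves $u$ and $v$ are joined by at most $(t-1)/2$ edges. In particular, it suffices that some vertex of $G$ has three distinct neighbours. Indeed, its component then has a spanning tree with three leaves $u,v,v'$. The tree edge at $u$ ends at neither $v$ nor $v'$, so one of these two is joined to $u$ by at most $(t-1)/2$ edges.

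The proof also applies to the cubic multigraph $G$ obtained from a $4$-cycle by doubling two opposite edges, with $u$ and $v$ the ends of an undoubled edge. Here $R_3(G)$ is a simple bipartite cubic counterexample on $20$ vertices, the same order as Noel's graph.

\end{document}
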